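\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmannounce}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbf{F}_{q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\Modfp}{\mathsf{Mod}_{fp}}
\newcommand{\Cart}{\mathsf{CohCart}}
\newcommand{\Crys}{\mathsf{CartCrys}}
\newcommand{\Et}{\mathsf{\acute{E}t}_{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

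\begin{document}
\title[Frobenius line invariance via Euclid's algorithm]{Frobenius line invariance of $K$-theory via Euclid's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling showed that the $K$-theory of a regular separated $F$-finite scheme does not change when one adjoins a variable which acts like the Frobenius. We give a short proof from Quillen's theorems of 1973. The idea is to pass to a generic point and there to switch from right to left modules, for which the ring is Euclidean. The proof works for coherent sheaves on every Noetherian $\Fq$-scheme. The same induction computes the $K$-theory of Cartier modules and of constructible \'etale sheaves.
\end{abstract}
\maketitle

For a commutative $\Fq$-algebra $R$, the Frobenius skew ring consists of the polynomials $\sum r_{i}F^{i}$, multiplied according to a twisted rule:
\[
R[F]=\bigoplus_{i\geq0}RF^{i},\qquad Fr=r^{q}F.
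\]
Braunling \cite{Bra16}, \cite{Bra20} proved that $K$-theory treats $F$ like an ordinary variable: the analogue of $\mathbf{A}^{1}$-invariance holds for Noetherian schemes which are regular, separated and $F$-finite. We give a simpler proof, and for coherent sheaves it needs none of the last three hypotheses.

\begin{thmannounce}
Let $X/\Fq$ be a Noetherian scheme. Then $-\otimes_{\OO_{X}}\OO_{X}[F]$ induces an equivalence
\[
K(\Coh(X))\overset{\sim}{\longrightarrow}K(\Coh_{\OO_{X}[F]}(X)),
\]
where the category on the right consists of the quasi-coherent, locally finitely presented right $\OO_{X}[F]$-modules. If $X$ is regular and separated, the left-hand side is $K(X)$.
\end{thmannounce}

This is Theorem \ref{thm_main}. The difficulty is that $R[F]$ is almost never Noetherian, so Quillen's theorem on filtered rings does not apply. Braunling replaces it by Gersten's version for coherent rings \cite{Ger}. To do so he proves that polynomial rings over $R[F]$ are right coherent, and he uses Ma's bound on the global dimension \cite{Ma}. We need none of these three results. Once regularity is dropped from the statement, Noetherian induction reduces it to a field $k$. The ring $k[F]$ is still not right Noetherian unless $k$ is perfect. But it is a principal \emph{left} ideal domain, and the $K$-theory of projective modules does not distinguish left from right. So Quillen's original theorem is enough after all.\medskip

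There is a second known approach, which views $R[F]$ as a tensor algebra and goes back to Waldhausen \cite{Wal}. Land and Tamme \cite{LT} show that $K(R)\simeq K(T_{R}(M))$ for $R$ right regular Noetherian and $M$ a left flat bimodule, which covers the regular affine case. Kirstein and Kremer \cite[Theorem B, Corollary C]{KK} have a version for stable $\infty$-categories, which may well reach singular schemes too. These results are much more general than ours. They rest on the $K$-theory of pushouts of ring spectra or of stable $\infty$-categories, and on the d\'evissage theorem of Burklund and Levy \cite{BL}, which in turn uses the theorem of the heart. The proof below uses no derived categories and no Nil-terms.

Its ingredients all have precedents. The induction is Quillen's \cite[\S7, Prop.~4.1]{Qui73}; Braunling uses it, with d\'evissage and localization for $\OO_{X}[F]$, as one of two ways to pass from affine to general schemes \cite[\S\S3.2--3.3]{Bra16}. Our coherence argument is a shortening of the one he adapted from Emerton \cite{Eme}. The division algorithm is Ore's \cite{Ore}. Both the left Noetherian property of $k[F]$ and the duality of projective modules are recorded in \cite[\S\S2.1, 3.2.1]{Bra16}. Our contribution is to see that these facts together bypass the whole affine theory.\bigskip

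Further results:\medskip

The other two theorems announced in \cite{Bra16} concern Cartier modules and \'etale sheaves on smooth schemes. They are proved there with the Riemann--Hilbert correspondence, Neeman's theorem of the heart and the finiteness theorem of Blickle and B\"ockle \cite{BB}. In \S\ref{sect_further} we obtain them from the same induction, with one clause on traces corrected (Remark \ref{rmk_trace}). The proof of the main theorem does not depend on that section.

\begin{thmannounce}
Let $X/\Fq$ be of finite type. Then there are canonical equivalences
\[
K(\Cart(X))\simeq K(\Coh(X))\oplus K(\Et(X,\Fq)),\qquad
K(\Et(X,\Fq))\simeq\bigoplus_{(x,V)}K(\End V).
\]
Here $x$ runs through the points of $X$, and $V$ through the irreducible $\Fq$-representations of the absolute Galois group of $k(x)$. Each $\End V$ is a finite field, and the pairs $(x,V)$ correspond bijectively to the simple Cartier crystals.
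\end{thmannounce}

See Theorems \ref{thm_etale} and \ref{thm_cartier}.

\section{Preparations}

\textit{Conventions:} We fix a prime power $q=p^{r}$. All schemes are Noetherian and defined over $\Fq$. An exact functor is a \emph{$K$-equivalence} if it induces isomorphisms on $K_{m}$ for all $m\geq0$. For a ring $A$ we write $\Modfp(A)$ for the finitely presented right modules, and $\mathsf{P}_{r}(A)$, $\mathsf{P}_{\ell}(A)$ for the finitely generated projective right and left modules. The ring is \emph{right coherent} if every homomorphism between finite free right modules has finitely generated kernel. In that case $\Modfp(A)$ is closed under kernels, cokernels and finitely generated submodules.

\subsection{Tools}

We use the following results from \cite[\S\S2, 4, 5]{Qui73}.

\begin{itemize}
\item $K$-theory is unchanged by passing to the opposite category, and it commutes with finite products and directed unions.
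\item \emph{Resolution.} If each object of an abelian category has a finite projective resolution, the inclusion of the projective objects is a $K$-equivalence.
\item \emph{D\'evissage.} Let $\mathsf{B}$ be a full subcategory of an abelian category $\mathsf{A}$, closed under subobjects, quotients and finite sums. If each object of $\mathsf{A}$ has a finite filtration with quotients in $\mathsf{B}$, the inclusion is a $K$-equivalence.
\item \emph{Localization.} A Serre subcategory $\mathsf{B}\subseteq\mathsf{A}$ gives a natural long exact sequence
$\cdots\to K_{m}(\mathsf{B})\to K_{m}(\mathsf{A})\to K_{m}(\mathsf{A}/\mathsf{B})\to\cdots\to K_{0}(\mathsf{A}/\mathsf{B})\to0$.
\end{itemize}

We also need the theorem on filtered rings. Quillen works with left modules, and the side matters here.

\begin{theorem}[{\cite[\S6, Theorem 7]{Qui73}}]\label{thm_quillen}
Let $A=\bigcup_{d\geq0}A^{\leq d}$ be a filtered ring such that $\Gr A$ is left Noetherian and $A_{0}:=A^{\leq0}$ is left regular. Suppose that $\Gr A$ has finite $\Tor$-dimension as a right $A_{0}$-module, and that $A_{0}$ has finite $\Tor$-dimension as a right $\Gr A$-module. Then $A\otimes_{A_{0}}-:\mathsf{P}_{\ell}(A_{0})\to\mathsf{P}_{\ell}(A)$ is a $K$-equivalence.
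\end{theorem}

Quotient categories will be identified by a standard criterion.

\begin{lemma}\label{lem_quotient}
Let $T:\mathsf{A}\to\mathsf{B}$ be an exact functor of abelian categories. Suppose that
\begin{enumerate}
\item each object of $\mathsf{B}$ is a quotient of some $Ta$, and
\item each subobject of any $Ta$ is of the form $Ta'$ with $a'\subseteq a$.
\end{enumerate}
Then $\mathsf{A}/\ker T\to\mathsf{B}$ is an equivalence.
\end{lemma}

\begin{proof}
This functor is exact and kills no non-zero object, so it is faithful and reflects isomorphisms. Each object of $\mathsf{B}$ has the form $Ta/Ta'=T(a/a')$. Given $f:Ta\to Tb$, lift its graph to $c\subseteq a\oplus b$. Then $c\to a$ is invertible in $\mathsf{A}/\ker T$, and $a\leftarrow c\to b$ is a preimage of $f$.
\end{proof}

\subsection{Strategy}

The proof has three parts.
\begin{enumerate}
\item The ring $R[F]$ is right coherent, so our categories are abelian. This is the proof of Hilbert's basis theorem, with constant terms in place of leading terms.
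\item Over a field, we dualize and apply Theorem \ref{thm_quillen} to left modules.
\item D\'evissage removes nilpotents and localization removes a generic point. What remains is a smaller closed subscheme.
\end{enumerate}

\section{Ring-theoretic properties of $R[F]$}

\subsection{Right coherence}

\begin{proposition}\label{prop_coherent}
If $R$ is a commutative Noetherian $\Fq$-algebra, then $A:=R[F]$ is right coherent.
\end{proposition}

\begin{proof}
Let $N$ be the kernel of a homomorphism $u:A^{m}\to A^{n}$ of right modules. Write the elements of $A^{m}$ as $\sum v_{i}F^{i}$ with $v_{i}\in R^{m}$. Right multiplication by $a\in R$ does not raise the degree, and it multiplies the constant term $v_{0}$ by $a$. So the constant terms of the elements of $N$ of degree $\leq d$ form a submodule $J_{d}\subseteq R^{m}$. The chain $J_{0}\subseteq J_{1}\subseteq\cdots$ is stationary and its members are finitely generated. Hence there is a finite set $G\subseteq N$ such that, for every $d$, the constant terms of the elements of $G$ of degree $\leq d$ generate $J_{d}$.

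Let $x\in N$ have degree $d$. Subtracting a right $R$-linear combination of those elements, we can remove its constant term. What is left has the form $yF$, where $y=0$ or $\deg y<d$. Now $u(y)F=0$. Right multiplication by $F$ only shifts coefficients, so it is injective, and thus $y\in N$. By induction on $d$, the set $G$ generates $N$.
\end{proof}

See \cite{Abe}, \cite{BZ} for related coherence theorems proved by other means.

\subsection{The case of a field}

\begin{proposition}\label{prop_field}
Let $k\supseteq\Fq$ be any field and $A:=k[F]$. Then the functor $-\otimes_{k}A:\Modfp(k)\to\Modfp(A)$ is a $K$-equivalence.
\end{proposition}

\begin{proof}
\textit{(Step 1)} Degrees add in $A$, so it is a domain. If $f$ and $g$ have leading terms $aF^{n}$ and $bF^{m}$ with $n\geq m$, then
\[
f-ab^{-q^{n-m}}F^{n-m}g
\]
has degree less than $n$. So a non-zero left ideal is generated by any of its non-zero elements of least degree, and in particular it is free. Hence $A$ is left Noetherian of left global dimension $\leq1$. It follows that $\Tor_{2}^{A}(-,-)=0$, so \emph{right} modules also have $\Tor$-dimension $\leq1$.

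\textit{(Step 2)} Filter $A$ by degree. Then $A^{\leq0}=k$ and $\Gr A\cong A$, and by Step 1 Theorem \ref{thm_quillen} applies. Thus $\mathsf{P}_{\ell}(k)\to\mathsf{P}_{\ell}(A)$ is a $K$-equivalence. The functor $\Hom_{A}(-,A)$ is an exact anti-equivalence between $\mathsf{P}_{r}(A)$ and $\mathsf{P}_{\ell}(A)$, and likewise for $k$. Moreover
\[
\Hom_{A}(V\otimes_{k}A,A)\cong A\otimes_{k}\Hom_{k}(V,k),
\]
naturally in $V\in\mathsf{P}_{r}(k)$. So $\Modfp(k)=\mathsf{P}_{r}(k)\to\mathsf{P}_{r}(A)$ is a $K$-equivalence as well.

\textit{(Step 3)} For $E\in\Modfp(A)$ choose an exact sequence $0\to N\to A^{n}\to E\to0$. The module $N$ is flat by Step 1 and finitely presented by Proposition \ref{prop_coherent}, hence projective. By resolution, $\mathsf{P}_{r}(A)\to\Modfp(A)$ is a $K$-equivalence.
\end{proof}

\section{Sheaf-theoretic properties of $\OO_{X}[F]$}

\subsection{The category}

A right module over the sheaf of rings $\OO_{X}[F]=\bigoplus_{i\geq0}\OO_{X}F^{i}$ is an $\OO_{X}$-module $\EE$ with an $\OO_{X}$-linear map $F_{\ast}\EE\to\EE$, $e\mapsto eF$. Here $F_{\ast}$ is the pushforward along the $q$-power Frobenius. On $\Spec R$ this functor is restriction of scalars, so there the quasi-coherent right $\OO_{X}[F]$-modules are just the right $R[F]$-modules. We write
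\[
\CC(X):=\Coh_{\OO_{X}[F]}(X)
\]
for the category of those which are locally finitely presented. By Proposition \ref{prop_coherent} it is closed under kernels and cokernels, hence abelian. Put
\[
\Psi:\Coh(X)\longrightarrow\CC(X),\qquad
\Psi\MM:=\MM\otimes_{\OO_{X}}\OO_{X}[F]=\bigoplus_{i\geq0}F_{\ast}^{i}\MM.
\]
The last formula shows that $\Psi$ is exact and that $\Psi\MM$ has the same support as $\MM$.

Let $\EE\in\CC(X)$. A coherent $\OO_{X}$-submodule $\MM\subseteq\EE$ generates the subobject
\[
\langle\MM\rangle:=\operatorname{im}(\Psi\MM\to\EE)\in\CC(X),
\]
whose support is again that of $\MM$. As $X$ is Noetherian, every quasi-coherent sheaf is the directed union of its coherent subsheaves. Since $\EE$ is locally finitely generated, it follows that $\EE=\langle\MM\rangle$ for some $\MM$. In particular, $\EE$ has closed support.

\subsection{Closed subschemes and generic points}

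For closed $Z\subseteq X$, let $\Coh_{Z}(X)$ and $\CC_{Z}(X)$ be the Serre subcategories of objects supported in $Z$.

\begin{lemma}\label{lem_devissage}
For a closed subscheme $i:Z\hookrightarrow X$, the functors $i_{\ast}:\Coh(Z)\to\Coh_{Z}(X)$ and $i_{\ast}:\CC(Z)\to\CC_{Z}(X)$ are $K$-equivalences, and they commute with $\Psi$.
\end{lemma}

\begin{proof}
Let $\II$ be the ideal sheaf of $Z$. Locally, $IR[F]=\bigoplus_{n} IF^{n}$ is a two-sided ideal, finitely generated as a right ideal, with quotient $(R/I)[F]$. Hence $i_{\ast}$ commutes with $\Psi$, and it identifies $\CC(Z)$ with the full subcategory of objects of $\CC(X)$ killed by $\II$. If $\EE=\langle\MM\rangle$ is supported in $Z$, then $\MM\II^{n}=0$ for some $n$. The quotients of the filtration
\[
\EE=\langle\MM\rangle\supseteq\langle\MM\II\rangle\supseteq\cdots\supseteq\langle\MM\II^{n}\rangle=0
\]
are quotients of the objects $\Psi(\MM\II^{j}/\MM\II^{j+1})$, so they are killed by $\II$. Now apply d\'evissage. For $\Coh$ use the filtration $\MM\II^{j}$.
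\end{proof}

\begin{lemma}\label{lem_generic}
Let $X$ be reduced, $\eta$ the generic point of an irreducible component, and $k:=\OO_{X,\eta}$. Then the stalk functors
\[
\Coh(X)\longrightarrow\Modfp(k),\qquad\CC(X)\longrightarrow\Modfp(k[F])
\]
identify their targets with the quotients by $\bigcup_{Z}\Coh_{Z}(X)$ and $\bigcup_{Z}\CC_{Z}(X)$, where $Z$ runs through the closed subsets not containing $\eta$.
\end{lemma}

\begin{proof}
The functors are exact, and they have the stated kernels because supports are closed. We check the conditions of Lemma \ref{lem_quotient}. The first holds because finite free modules lift. For the second, let $\EE$ be quasi-coherent and $V\subseteq\EE_{\eta}$ a finite-dimensional subspace. The preimage of $\eta_{\ast}V$ under $\EE\to\eta_{\ast}\EE_{\eta}$ has stalk $V$, and hence so does one of its coherent subsheaves $\MM$. This settles the case of $\Coh$. If $\EE\in\CC(X)$, every subobject of $\EE_{\eta}$ is generated by some such $V$, so it is the stalk of $\langle\MM\rangle$.
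\end{proof}

\subsection{Frobenius line invariance}\label{subsect_main}

\begin{theorem}\label{thm_main}
For every Noetherian scheme $X/\Fq$, the functor $\Psi$ induces an equivalence
\[
K(\Coh(X))\overset{\sim}{\longrightarrow}K(\Coh_{\OO_{X}[F]}(X)).
\]
If $X$ is regular and separated, then $K(X)\overset{\sim}{\to}K(\Coh_{\OO_{X}[F]}(X))$.
\end{theorem}

\begin{proof}
By Noetherian induction we may assume that $X$ is non-empty and that the first claim holds for all closed subschemes $Z\neq X$. By Lemma \ref{lem_devissage}, the functor $\Psi:\Coh_{Z}(X)\to\CC_{Z}(X)$ is then a $K$-equivalence for each such $Z$. If $X$ is not reduced, take $Z=X_{\mathrm{red}}$ and we are done.

If $X$ is reduced, choose $\eta$ as in Lemma \ref{lem_generic}. Then $\Psi$ gives a map between two localization sequences,
\[
\begin{array}{ccccc}
\bigcup_{Z\not\ni\eta}\Coh_{Z}(X)&\longrightarrow&\Coh(X)&\longrightarrow&\Modfp(k)\\[2pt]
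\downarrow&&\downarrow&&\downarrow\\[2pt]
\bigcup_{Z\not\ni\eta}\CC_{Z}(X)&\longrightarrow&\CC(X)&\longrightarrow&\Modfp(k[F]).
\end{array}
\]
The left arrow is a directed union of $K$-equivalences. The right arrow is a $K$-equivalence by Proposition \ref{prop_field}. By the five lemma, so is the middle one.

For the second claim, recall that $K(X)\simeq K(\Coh(X))$ if $X$ is regular and separated \cite[\S7.1]{Qui73}.
\end{proof}

\section{\'Etale sheaves and Cartier modules}\label{sect_further}

From now on $X$ is of finite type over $\Fq$. The induction of \S\ref{subsect_main} applies to any exact functor between categories of sheaves which commutes with pushforward from closed subschemes and with generic stalks, as soon as three conditions hold:
\begin{enumerate}
\item[(a)] source and target satisfy the conclusion of Lemma \ref{lem_devissage};
\item[(b)] source and target satisfy the conclusion of Lemma \ref{lem_generic}, for their respective categories of generic stalks;
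\item[(c)] the functor between the categories of generic stalks is a $K$-equivalence.
\end{enumerate}

Consider the pairs $(x,V)$, where $x\in X$ is a point and $V$ is an irreducible continuous finite-dimensional $\Fq$-representation of the absolute Galois group $G_{x}$ of $k(x)$, taken up to isomorphism. By the theorems of Schur and Wedderburn, $D_{V}:=\End V$ is a finite field. Define
\[
\mathsf{S}(X):=\bigoplus_{(x,V)}\Modfp(D_{V}).
\]
Its objects are families $(W_{x,V})$ with almost all members zero. The support of such a family is the closure of the set of points $x$ which occur, and its stalk at a generic point $\eta$ consists of the members with $x=\eta$. Conditions (a) and (b) are clear for $\mathsf{S}$. We also write $x$ for the morphism $\Spec k(x)\to X$.

\subsection{\'Etale sheaves}

Let $\Et(X,\Fq)$ be the category of constructible \'etale sheaves of $\Fq$-vector spaces. Constructibility passes to subsheaves and to finite pushforwards \cite[IX, \S2]{SGA4}. For any finite continuous representation $V$ of $G_{x}$, the sheaf $x_{\ast}V$ is constructible. Indeed, it embeds in the pushforward of a constant sheaf from the normalization of $\overline{\{x\}}$ in a finite Galois extension which trivializes $V$.

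\begin{theorem}\label{thm_etale}
The functor $(W_{x,V})\mapsto\bigoplus W_{x,V}\otimes_{D_{V}}x_{\ast}V$ is a $K$-equivalence $\mathsf{S}(X)\to\Et(X,\Fq)$. Consequently,
\[
K_{m}(\Et(X,\Fq))=\left\{
\begin{array}{ll}
\bigoplus_{(x,V)}\mathbf{Z}&\text{for }m=0,\\[2pt]
\bigoplus_{(x,V)}\mathbf{Z}/(|D_{V}|^{i}-1)&\text{for }m=2i-1>0,\\[2pt]
0&\text{for }m=2i>0.
\end{array}\right.
\]
In particular, the odd groups are torsion prime to $p$.
\end{theorem}

\begin{proof}
(a) \'Etale sheaves supported in $Z$ are the same as \'etale sheaves on $Z$.

(b) A constructible sheaf with zero stalk at $\eta$ vanishes near $\eta$. Each finite representation $V$ of $G_{\eta}$ is the stalk of $\eta_{\ast}V$. A subrepresentation $V\subseteq\EE_{\eta}$ is the stalk of the preimage of $\eta_{\ast}V$ in $\EE$. So Lemma \ref{lem_quotient} applies.

(c) On stalks, the functor is an equivalence onto the semisimple representations. All objects have finite length, so d\'evissage applies.

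The formula now follows from Quillen's computation $K_{2i-1}(D)=\mathbf{Z}/(|D|^{i}-1)$ and $K_{2i}(D)=0$, for $D$ a finite field and $i\geq1$ \cite{Qui72}.
\end{proof}

\subsection{Cartier modules}

A \emph{Cartier module} is a quasi-coherent right $\OO_{X}[F]$-module. We put $\kappa(m):=mF$ and now write scalars on the left, so that $\kappa(a^{q}m)=a\kappa(m)$. The Cartier modules which are coherent over $\OO_{X}$ form the abelian category $\Cart(X)$. Its quotient by the Serre subcategory of objects with nilpotent $\kappa$ is the category $\Crys(X)$ of \emph{Cartier crystals} \cite{BB}.

\begin{lemma}\label{lem_simple}
The simple finite-dimensional Cartier modules over $k=k(x)$ are $k$ with $\kappa=0$, and one module $S_{V}$ with $\kappa\neq0$ for each irreducible representation $V$ of $G_{x}$. Moreover, $\End S_{V}=D_{V}$.
\end{lemma}

\begin{proof}
The line $\omega$ of top differential forms of $k/\Fq$ carries a non-zero linear map $\tau:F_{\ast}\omega\to\omega$, the $r$-fold Cartier operator. For a finite-dimensional space $S$ put $S^{\vee}:=\Hom_{k}(S,\omega)$. Composition with $\tau$ gives a map $F_{\ast}S^{\vee}\to\Hom_{k}(F_{\ast}S,\omega)$. It is injective, hence bijective, as both sides have dimension $[k:k^{q}]\dim S$. So the rule
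\[
\tau\circ\varphi(\lambda)=\lambda\circ\kappa\qquad(\lambda\in S^{\vee})
\]
matches the Cartier structures $\kappa$ on $S$ with the additive maps $\varphi$ on $S^{\vee}$ satisfying $\varphi(a\lambda)=a^{q}\varphi(\lambda)$. This is an anti-equivalence of categories.

Call a pair $(N,\varphi)$ \'etale if $k\otimes_{F,k}N\to N$ is bijective. This property passes to subobjects. A simple pair with $\varphi\neq0$ is \'etale, since $\varphi(N)$ spans a non-zero subobject. Finally, $N\mapsto(N\otimes_{k}k^{\mathrm{sep}})^{\varphi=1}$ is an equivalence from \'etale pairs to finite-dimensional continuous $\Fq$-representations of $G_{x}$ \cite[Prop.~4.1.1]{Kat}.
\end{proof}

The next lemma is in essence due to Blickle and B\"ockle \cite[\S4]{BB}. We include a direct proof.

\begin{lemma}\label{lem_lattice}
Let $S$ be a finite-dimensional Cartier module over $k=k(x)$.
\begin{enumerate}
\item $x_{\ast}S$ has a coherent Cartier submodule with stalk $S$ at $x$.
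\item If $S=S_{V}$, then $x_{\ast}S$ has a smallest non-zero Cartier submodule $\PP_{x,V}$. It is coherent, has stalk $S$ at $x$, and is stable under $D_{V}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ is integral with generic point $x$. Choose a coherent subsheaf $\MM\subseteq x_{\ast}S$ with stalk $S$. Let $M\subseteq S$ be its module of sections over a non-empty affine open $\Spec R$.

\textit{(1)} Since $F$ is finite, $\kappa(M)$ is a finitely generated $R$-module. So $f\kappa(M)\subseteq M$ for some non-zero $f\in R$. Then
\[
\kappa(f^{-2}M)\subseteq\kappa(f^{-q}M)=f^{-1}\kappa(M)\subseteq f^{-2}M.
\]
Thus the Cartier submodule generated by $\MM$ lies locally in $f^{-2}M$, and so it is coherent.

\textit{(2)} As $S$ is simple and $\kappa\neq0$, the map $\kappa$ is onto, and the map
\[
F_{\ast}S\longrightarrow\Hom_{k}(F_{\ast}k,S),\qquad s\longmapsto(a\mapsto\kappa(as))
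\]
is injective. The latter is then bijective for dimension reasons. Replacing $f$ by a multiple, we can therefore arrange that $fM\subseteq\kappa(M)$, that $F_{\ast}R_{f}$ is free over $R_{f}$, and that $F_{\ast}M_{f}\to\Hom_{R_{f}}(F_{\ast}R_{f},M_{f})$ is bijective.

Let $N\subseteq S$ be a non-zero Cartier $R$-submodule. It spans $S$, so the ideal $J:=\{a\in R_{f}\mid aM_{f}\subseteq N_{f}\}$ is non-zero. Given a linear map $\psi:F_{\ast}R_{f}\to R_{f}$ and $m\in M_{f}$, there is some $m'\in M_{f}$ with $\psi(a)m=\kappa(am')$ for all $a$. Hence $\psi(J)\subseteq J$. Expanding $a\in J$ in a basis of $F_{\ast}R_{f}$ as $a=\sum\psi_{i}(a)^{q}b_{i}$, we find $J=J^{2}$. As $R_{f}$ is a Noetherian domain, $J=R_{f}$. So $f^{n}M\subseteq N$ for some $n$.

The module $M':=f^{2}M$ satisfies $\kappa(M')\supseteq\kappa(f^{q}M)=f\kappa(M)\supseteq M'$. For $q^{e}\geq n$ we get
\[
N\supseteq\kappa^{e}(f^{q^{e}}M')=f\kappa^{e}(M')\supseteq fM'.
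\]
The right-hand side does not depend on $N$. So the intersection of all $N$ is the smallest non-zero Cartier $R$-submodule of $S$. Its formation commutes with localization, because a Cartier $R_{g}$-submodule is also a Cartier $R$-submodule. Hence these modules glue to $\PP_{x,V}$. It is coherent by (1), has stalk $S$ by simplicity, and is preserved by every automorphism of $S$.
\end{proof}

\begin{theorem}\label{thm_cartier}
The functor
\[
\Coh(X)\times\mathsf{S}(X)\longrightarrow\Cart(X),\qquad
(\MM,(W_{x,V}))\longmapsto(\MM,0)\oplus\bigoplus W_{x,V}\otimes_{D_{V}}\PP_{x,V}
\]
is a $K$-equivalence. So is the induced functor $\mathsf{S}(X)\to\Crys(X)$, and the $\PP_{x,V}$ represent each simple Cartier crystal exactly once. In particular, $K(\Crys(X))\simeq K(\Et(X,\Fq))$, and there are split exact sequences
\[
0\to K_{m}(\Coh(X))\to K_{m}(\Cart(X))\to K_{m}(\Et(X,\Fq))\to0.
\]
\end{theorem}

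\begin{proof}
\textit{(Step 1)} Condition (a) for $\Cart$ follows from the filtration in the proof of Lemma \ref{lem_devissage}. For (b) we use Lemma \ref{lem_quotient}: objects lift by Lemma \ref{lem_lattice}(1), and subobjects lift by taking preimages under $\EE\to\eta_{\ast}\EE_{\eta}$. Condition (c) follows from Lemma \ref{lem_simple} and d\'evissage to the semisimple objects. This proves the first claim.

\textit{(Step 2)} A nilpotent Cartier module $\EE$ is filtered by the $\kappa^{j}\EE$. So $\MM\mapsto(\MM,0)$ is a $K$-equivalence from $\Coh(X)$ to the nilpotent objects. By Step 1, localization and the five lemma, $\mathsf{S}(X)\to\Crys(X)$ is a $K$-equivalence. With Theorem \ref{thm_etale} this gives the last two claims.

\textit{(Step 3)} Each $\PP_{x,V}$ is simple and not nilpotent, so it is a simple crystal. These crystals are pairwise non-isomorphic, since their classes form a basis of $K_{0}$. It remains to show that every non-nilpotent $\EE\in\Cart(X)$ has some $\PP_{x,V}$ as a subquotient. Replacing $\EE$ by $\kappa^{j}\EE$ for large $j$, we may assume that all $\kappa^{j}\EE$ have the same support $Z\neq\emptyset$. Then $\EE$ is not nilpotent at a generic point $x$ of $Z$. Filter $\EE$ by Cartier modules on the reduced scheme $Z$, as in (a), and lift composition series of their stalks at $x$, as in (b). One of the resulting subquotients has stalk $S_{V}$ for some $V$. Its image in $x_{\ast}S_{V}$ contains $\PP_{x,V}$.
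\end{proof}

For smooth separated $X$ we have $K(\Coh(X))\simeq K(X)$, so this is the long exact sequence of \cite{Bra16}, now with a splitting. We have not compared our equivalence $K(\Crys(X))\simeq K(\Et(X,\Fq))$ with the one coming from the Riemann--Hilbert correspondence. That correspondence is needed only if one wishes, as in \cite{Bra16}, to relabel the simple crystals as simple perverse sheaves.

\begin{remark}\label{rmk_trace}
For $x\in X(\Fq)$ and $V$ trivial, $x_{\ast}V$ is a skyscraper sheaf, and its Frobenius trace function is the delta function at $x$. So $\#X(\Fq)$ canonical members of our basis of $K_{0}(\Et(X,\Fq))$ map to an $\Fq$-basis of the functions $X(\Fq)\to\Fq$. It is stated in \cite{Bra16} that the remaining generators have trace zero. This becomes true after tensoring with $\Fq$ and subtracting suitable combinations of skyscrapers, but it fails for the simple objects themselves: the sign character on $\Spec\mathbf{F}_{3}$ has trace $-1$.
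\end{remark}

\end{document}
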